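\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\wsb}{sb}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}

\title[Weak symmetry breaking in two rounds]{Cancellation of set compositions and the round complexity of weak symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Weak symmetry breaking asks $n$ asynchronous processes, which may only compare their identifiers, to output bits that are not all equal. It can be solved exactly when $n$ is not a prime power. The number of rounds of immediate snapshot that it requires was known to be at least $2$, at most $3$ for certain infinite families of $n$, and at most $n^{q+O(1)}$ in general, where $q$ is the largest prime power dividing $n$. We show that this number is exactly $2$ for every $n\ge2$ that is not a prime power. The proof resembles the method of Benedetti and Bergeron for cancelling the terms in Takeuchi's antipode formula. We discard the set compositions that begin with certain patterns, and we cancel all the others by merging and splitting singletons. Such a cancellation is then turned into a protocol with two rounds. As a consequence, $(2n-2)$-renaming has polynomial step complexity whenever $n$ is not a prime power.
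\end{abstract}

\maketitle

\section*{Introduction}

Alternating sums over the set compositions of a finite set occur throughout combinatorics, and as a rule most of their terms cancel. The standard example is Takeuchi's formula \cite{Takeuchi} for the antipode of a connected Hopf algebra or Hopf monoid \cite{AM}. Benedetti and Sagan \cite{BS} explained the cancellation in several cases by sign reversing involutions. Benedetti and Bergeron \cite{BB} then found a method that applies to every linearized Hopf monoid. They first adjoin a linear order to the structure, which distributes the sum over permutations. They then pair off terms by two local moves, merging a singleton with the next block or splitting it off again, and they try the elements in the adjoined order. In this paper we use a similar cancellation to settle a problem in distributed computing.

In \emph{weak symmetry breaking}, each of $n$ asynchronous processes must output $0$ or $1$, and if all of them finish then both values must occur. The processes have distinct identifiers, but they may only compare them. The task was isolated by Gafni, Rajsbaum and Herlihy \cite{GRH}, who showed that it is equivalent to the classical renaming problem \cite{ABDPR} with $2n-2$ names. Casta\~neda and Rajsbaum \cite{CR1,CR2} proved that it has a wait-free solution if and only if $n$ is not a prime power. Their proof gives no bound on the running time. The usual measure of time is the least number $\wsb(n)$ of rounds of immediate snapshot in a solution (see \cite{HKR}).

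The first bound on $\wsb(n)$ is due to Attiya, Casta\~neda, Herlihy and Paz \cite{ACHP}. It has the form $n^{q+O(1)}$, where $q$ is the largest prime power dividing $n$. Kozlov proved that $\wsb(6)\le17$ in \cite{K1}. In \cite{K2} he proved that one round never suffices, and that three rounds suffice for infinitely many $n$, including all multiples of $6$. His construction starts from a solution of
\begin{equation}\label{eq:binom}
\sum_{i=1}^{n-1}k_i\binom ni=1
\end{equation}
with coefficients in $\{-1,0,1\}$. He extended it in \cite{K3}, where he also showed that the identities it needs do not exist for infinitely many $n$ that are not prime powers. To our knowledge, it has remained open whether $\wsb(n)$ is bounded on the solvable cases, and whether two rounds suffice for any $n$ at all. Our main result, Theorem~\ref{thm:main}, determines $\wsb(n)$ completely:
\[
\wsb(n)=2\qquad\text{for every $n\ge2$ that is not a prime power.}
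\]

Let us explain how Takeuchi's formula enters. One round of immediate snapshot is a set composition $A$ of $[n]=\{1,\dots,n\}$. Merging or splitting the singleton $\{x\}$ is precisely the change of $A$ that only the process $x$ can notice. Give $A$ the sign $(-1)^{n-\ell(A)}$, where $\ell(A)$ is the number of blocks. The signs add up to $1$, so the set compositions cannot all be paired off by these moves. Now discard those that begin with a chosen composition of a proper subset. Since identifiers can only be compared, a choice made for one subset of size $i$ must be made for all $\binom ni$ of them. The remaining signs therefore add up to zero exactly when an identity \eqref{eq:binom} holds. For example, when $n=6$ we discard the compositions that begin with
\[
(a,bc),\qquad (a,bcd)\qquad\text{or}\qquad(abcde),
\]
where $a$ is the smallest letter displayed. There remain $4372$ compositions, and their signs add up to $1+20-15-6=0$. We show that, for a suitable choice of what to discard, the remaining terms can really be cancelled by merging and splitting.

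The definitions are collected in Section~\ref{s:basic}. In Section~\ref{s:protocol} we state the main theorem and show that a cancellation of this kind is a protocol with two rounds. The use of a matching to remove bad executions in a last round is due to Kozlov \cite{K2}. The new point is that the same round can take care of the discarded compositions, so that only one earlier round is needed.

In Section~\ref{s:cancel} we give a criterion for the cancellation to exist. Each linear order gives a merge and split involution with one fixed point. We average over all linear orders, which spreads the surviving term evenly over the permutations, and \eqref{eq:binom} then removes it one permutation at a time. This allows large coefficients $k_i$. The criterion is verified for all admissible $n$ in Section~\ref{s:patterns}. We apply the result to renaming in Section~\ref{s:renaming} and mention two questions in Section~\ref{s:future}. The proof of Theorem~\ref{thm:main} is self-contained.

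\section{Set compositions and protocols}\label{s:basic}

We fix our notation for set compositions and recall the model of computation. More on the first subject can be found in \cite{AM}, and more on the second in \cite{HKR}.

\subsection{Set compositions}

A \emph{set composition} $A=(A_1,\dots,A_\ell)\models I$ of a finite set $I$ is a sequence of disjoint nonempty \emph{blocks} with union $I$. Its \emph{shape} is $(|A_1|,\dots,|A_\ell|)$ and its \emph{sign} is $\sgn(A)=(-1)^{|I|-\ell}$. We write $(13,2,45)$ for $(\{1,3\},\{2\},\{4,5\})$. A linear order on $I$ is identified with a composition into singletons, and so has sign $+1$.

The concatenation of $B\models I$ and $T\models J$, for disjoint $I$ and $J$, is written $B\cdot T$. We call $B$ a \emph{prefix} of $B\cdot T$ of \emph{size} $|I|$. The prefix is \emph{proper} if $I$ and $J$ are both nonempty. We let $s(A)$ be the number of consecutive singleton blocks at the end of $A$.

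\subsection{Merging and splitting}

For $x\in I$ and $A\models I$ define $\varphi_x(A)$ as follows.

\smallskip
\noindent{\bf Merge}: if $\{x\}$ is a block other than the last one, unite it with the next block.

\smallskip
\noindent{\bf Split}: if $x$ lies in a block $N$ with $|N|\ge2$, replace $N$ by the two blocks $\{x\},N\setminus\{x\}$, in this order.

\smallskip
\noindent{\bf Fix}: if $\{x\}$ is the last block, put $\varphi_x(A)=A$.

\smallskip
These are the moves of \cite{BB}, without the side conditions imposed there. Each $\varphi_x$ is an involution, and it reverses the sign of every composition that it moves. Let $\Gamma_I$ be the graph on the compositions of $I$ whose edges are the pairs $\{A,\varphi_x(A)\}$ with $\varphi_x(A)\neq A$. It is bipartite, and it is the \emph{flip graph} of \cite{K2}. We write $\Gamma_n$ for $\Gamma_{[n]}$.

The \emph{coarse end} of an edge $e$ is the end with fewer blocks. The other end is obtained from it by splitting a block $N$. The \emph{depth} $\dep(e)$ is the size of the prefix of the coarse end that finishes with $N$. We put $s(e)=s(A)$, where $A$ is the coarse end.

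\begin{example}
The edge $e$ joining $(4,235,1)$ and $(4,3,25,1)$ comes from $\varphi_3$. It has $\dep(e)=4$ and $s(e)=1$.
\end{example}

Let $[n]$ be the disjoint union of nonempty sets $I$ and $J$. An edge $e_0$ of $\Gamma_I$ and a composition $T\models J$ give an edge $e_0\cdot T$ of $\Gamma_n$. Likewise $C\models I$ and an edge $e_1$ of $\Gamma_J$ give an edge $C\cdot e_1$. Conversely, suppose that the coarse end of an edge $e$ of $\Gamma_n$ has a prefix on $I$. Then $e=e_0\cdot T$ if $|I|\ge\dep(e)$, and $e=C\cdot e_1$ if $|I|<\dep(e)$.

\subsection{Immediate snapshot}

For $A\models I$ and $x\in I$, let $V_A(x)$ be the union of the blocks of $A$ up to and including the block of $x$. An \emph{execution} of $r$ rounds is a sequence $(A^1,\dots,A^r)$ of compositions of the set $[n]$ of processes. The \emph{view} of $x$ after round $0$ is $x$ itself. Its view after round $t$ is the pair $(x,S)$, where $S$ is the set of views after round $t-1$ of the processes in $V_{A^t}(x)$. The \emph{support} of a view is the set of all processes that occur in it.

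Thus the views after one round form the set
\[
\sigma(A)=\{(x,V_A(x)):x\in I\}.
\]
A composition is determined by these views. The sets $\sigma(A)$ with $A\models[n]$ are the facets of the standard chromatic subdivision of a simplex, and the next lemma records two familiar properties of that complex. For an edge $e=\{A,\varphi_x(A)\}$ of $\Gamma_n$, let $\rho(e)$ be $\sigma(A)$ with the view of $x$ removed.

\begin{lemma}\label{le:views}
Let $A'\models[n]$.
\begin{enumerate}
\item[(a)] If $B\models I\subseteq[n]$, then $\sigma(B)\subseteq\sigma(A')$ if and only if $B$ is a prefix of $A'$.
\item[(b)] If $e$ is an edge of $\Gamma_n$, then $\rho(e)\subseteq\sigma(A')$ if and only if $A'$ is an end of $e$. Moreover, $\rho(e)$ contains a view with support $[n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the members of a prefix have the same views in the prefix as in $A'$. Conversely, if $\sigma(B)\subseteq\sigma(A')$, then $I=V_{A'}(y)$ for any $y$ in the last block of $B$. So $A'$ has a prefix on $I$, and this prefix has the same views as $B$.

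For (b), let $e=\{A,\varphi_x(A)\}$. The move $\varphi_x$ does not change $V_A(y)$ for $y\ne x$. Since $\{x\}$ is not the last block of $A$, some $y\ne x$ has $V_A(y)=[n]$. The views in $\rho(e)$ determine the composition of $[n]\setminus\{x\}$ obtained by erasing $x$, and also its first block $N$ whose members see $x$. Then $x$ either joins $N$ or forms a singleton immediately before $N$. These two choices are the ends of $e$.
\end{proof}

\subsection{Weak symmetry breaking}

\begin{definition}
A \emph{protocol} with $r$ rounds is a function from the views after round $r$ to $\{0,1\}$. It is \emph{compliant} if its value on a view does not change when the support is relabeled by an order preserving bijection onto another subset of $[n]$. A compliant protocol \emph{solves weak symmetry breaking} if in every execution it takes both values on the $n$ final views. We let $\wsb(n)$ be the least $r$ for which such a protocol exists, and $\wsb(n)=\infty$ if there is none.
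\end{definition}

This is the definition used in \cite{K2}. In geometric terms, we ask for a compliant $2$-coloring of the vertices of the $r$-th chromatic subdivision with no monochromatic facet. By \cite{CR1}, $\wsb(n)=\infty$ when $n$ is a prime power.

\section{Protocols from sign reversing involutions}\label{s:protocol}

In this section we state our main theorem and reduce it to a question about the graph $\Gamma_n$.

\subsection{The round complexity}

\begin{theorem}\label{thm:main}
If $n\ge2$ is not a prime power, then $\wsb(n)=2$.
\end{theorem}

The proof is completed in Section~\ref{ss:proof}. The lower bound is due to Kozlov \cite{K2}, and we include a short argument for it.

\begin{lemma}\label{le:lower}
For all $n$ we have $\wsb(n)\ge2$.
\end{lemma}

\begin{proof}
It is enough to rule out one round. The value of a compliant protocol on $(x,V)$ depends only on $|V|$ and on the rank of $x$ in $V$. Let $m\le n$ be the largest size for which the value does not depend on the rank, and call this value $b$. Such an $m$ exists, since size $1$ qualifies. We build $A$ from its end, starting with $V=[n]$. While $|V|>m$, choose $x\in V$ such that $(x,V)$ has value $b$, make $\{x\}$ the next block from the right, and remove $x$ from $V$. When $|V|=m$, make $V$ the first block. Every process outputs $b$ in the execution $A$.
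\end{proof}

\subsection{Systems of patterns}

\begin{definition}\label{def:patterns}
Choose for each $0<i<n$ a set $\cA_i$ of compositions of $[i]$, called \emph{patterns}. Call $i$ a \emph{level} if $\cA_i\ne\emptyset$. These sets form a \emph{system of patterns} if
\begin{enumerate}
\item[(P1)] the last block of every pattern has at least two elements, and
\item[(P2)] no pattern has a proper prefix whose size is a level.
\end{enumerate}
For $I\subset[n]$ of size $i$, let $\cA_I$ be the image of $\cA_i$ under the order preserving bijection $[i]\to I$. We put
\[
X=\{A\models[n]: A\text{ has a prefix in some }\cA_I\},\qquad k_i=\sum_{B\in\cA_i}\sgn(B).
\]
\end{definition}

By (P2), each $A\in X$ has exactly one such prefix. A perfect matching of $\Gamma_n-X$ is the same as a fixed point free involution on the compositions outside $X$ that acts by merging and splitting.

\begin{proposition}\label{prop:protocol}
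If $\Gamma_n-X$ has a perfect matching for some system of patterns, then $\wsb(n)\le2$.
\end{proposition}

\begin{proof}
Let $M$ be the matching, and put
\[
\cT=\{\sigma(B):B\in\cA_I\text{ for some }I\}\cup\{\rho(e):e\in M\}.
\]
By Lemma~\ref{le:views}, for each $A\models[n]$ the set $\sigma(A)$ contains exactly one member of $\cT$. This member is of the first kind if $A\in X$, and of the second kind otherwise. It contains the views of at least one process and of at most $n-1$ processes.

Define a protocol with two rounds as follows. A process $x$ with final view $(x,S)$ outputs $0$ if some $\tau\in\cT$ is contained in $S$ and contains a view of $x$. Otherwise it outputs $1$.

Consider an execution $(A,A')$, and let $\tau$ be the member of $\cT$ contained in $\sigma(A)$. Among the processes with a view in $\tau$, take one that lies in the latest possible block of $A'$. It sees all of $\tau$ and outputs $0$. Now take a process with no view in $\tau$. Its set $S$ lies in $\sigma(A)$, so $S$ contains no member of $\cT$ other than possibly $\tau$. This process outputs $1$.

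It remains to check compliance. There is nothing to check for a view with support $[n]$. If $(x,S)$ has smaller support, then $S$ contains no $\rho(e)$, by Lemma~\ref{le:views}(b), and the same holds after relabeling. So the output depends only on the sets $\sigma(B)$ with $B\in\cA_I$. This family is invariant under order preserving relabelings.
\end{proof}

\section{Cancellation outside a system of patterns}\label{s:cancel}

We now give a criterion for $\Gamma_n-X$ to have a perfect matching. For a real function $f$ on the edges of a graph, let $\partial f(A)$ be the sum of $f$ over the edges at the vertex $A$. By Hall's theorem, a finite bipartite graph has a perfect matching as soon as it carries a function $f\ge0$ with $\partial f=1$. We obtain such a function by correcting an average of involutions.

\subsection{The involution of a linear order}

Let $\alpha=(a_1,\dots,a_m)$ be a linear order on $I$. For $A\models I$ with $A\ne\alpha$, let $t=t(A)$ be the largest integer such that $A$ and $\alpha$ have the same last $t$ blocks. Put
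\[
\Phi_\alpha(A)=\varphi_{a_{m-t}}(A),\qquad \Phi_\alpha(\alpha)=\alpha .
\]
As in \cite{BB}, we scan the elements in a fixed order and make the first move that is allowed. This particular involution is a standard matching in the sense of \cite{K2}.

\begin{lemma}\label{le:involution}
The map $\Phi_\alpha$ is a sign reversing involution whose only fixed point is $\alpha$.
\end{lemma}

\begin{proof}
Let $A\neq\alpha$, put $x=a_{m-t}$, and write $A=A'\cdot(a_{m-t+1},\dots,a_m)$. The last block of $A'$ is not $\{x\}$, so $\varphi_x$ moves $A'$. Hence it also moves $\varphi_x(A')$, and the last block of $\varphi_x(A')$ is not $\{x\}$ either. Thus $\varphi_x(A)=\varphi_x(A')\cdot(a_{m-t+1},\dots,a_m)$ has the same value of $t$.
\end{proof}

In particular $\sum_{A\models I}\sgn(A)=1$. This is Takeuchi's formula for the Hopf monoid with a single basis element on each set.

\subsection{Averaging over linear orders}

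Let $u_I$ be the uniform probability distribution on the linear orders of $I$, regarded as a function on all compositions of $I$. For an edge $e$ of $\Gamma_I$, let $w_I(e)$ be the probability that $\Phi_\alpha$ exchanges the ends of $e$ when $\alpha$ is uniform. For $0\le s\le m-2$ put
\[
\gamma_m(s)=\sum_{t=0}^{s}\frac{(m-t-1)!}{m!}.
\]
This increases with $s$. Since $1!+2!+\dots+(m-1)!\le m!/2$, we have
\begin{equation}\label{eq:gamma}
\frac1m\le\gamma_m(s)\le\frac12 .
\end{equation}

\begin{lemma}\label{le:average}
If $|I|=m$, then $\partial w_I=1-u_I$ and $w_I(e)=\gamma_m(s(e))$ for every edge $e$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:involution}, $\partial w_I(A)$ is the probability that $\alpha\ne A$. Now let $e=\{A,\varphi_x(A)\}$ have coarse end $A$, so that $\{x\}$ is not a block of $A$. Then $\Phi_\alpha(A)=\varphi_x(A)$ if and only if, for some $0\le t\le s(e)$, the order $\alpha$ ends with $x$ followed by the last $t$ singletons of $A$. These events are disjoint and have probabilities $(m-t-1)!/m!$.
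\end{proof}

\subsection{A local criterion}

Fix a system of patterns. Suppose that for each level $i$ we are given a function $f_i$ on the edges of $\Gamma_i$. For $|I|=i$, let $f_I$ be its image under the order preserving bijection $[i]\to I$.

Let $e$ be an edge of $\Gamma_n$ and let $i$ be a level. We define the \emph{load} $\lambda_i(e)$ to be $0$ if the coarse end of $e$ has no prefix of size $i$. If it has such a prefix, on the set $I$, we put
\[
\lambda_i(e)=\begin{cases}
\max\{0,\ i\,f_I(e_0)\}&\text{if $i\ge\dep(e)$ and $e=e_0\cdot T$,}\\[4pt]
\dfrac{n\,|k_i|}{2\cdot i!}&\text{if $i<\dep(e)$.}
\end{cases}
\]

\begin{proposition}\label{prop:criterion}
Suppose that the numbers $k_i$ satisfy \eqref{eq:binom} and that the following hold for every level $i$.
\begin{enumerate}
\item[(F1)] $\partial f_i=\one_{\cA_i}-k_i\,u_{[i]}$.
\item[(F2)] $f_i(e)=1/i$ whenever $e$ has an end in $\cA_i$.
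\item[(F3)] If $f_i(e)\ne0$ and $j<i$, then no end of $e$ has a prefix with the shape of a pattern in $\cA_j$.
\end{enumerate}
Suppose also that
\begin{enumerate}
\item[(F4)] $\sum_i\lambda_i(e)\le1$ for every edge $e$ of $\Gamma_n$ with no end in $X$.
\end{enumerate}
Then $\Gamma_n-X$ has a perfect matching.
\end{proposition}

\begin{proof}
Write $w=w_{[n]}$. Let $I\subset[n]$ be such that $i=|I|$ is a level, and let $J=[n]\setminus I$. If $g$ is a function on the vertices or on the edges of $\Gamma_I$, and $g'$ is one on $\Gamma_J$, with at least one of them on vertices, we write $g\otimes g'$ for the function on $\Gamma_n$ that takes the value $g(a)g'(b)$ on $a\cdot b$ and vanishes elsewhere. The operator $\partial$ acts on the factor that is defined on edges. For the vertices $T$ and the edges $e_1$ of $\Gamma_J$, put
\[
h(T)=i\,\gamma_n(s(T)),\qquad v(e_1)=\gamma_n(s(e_1)).
\]

Let $B\in\cA_I$ and $T\models J$. By (P1) there are exactly $i$ edges $e_0$ of $\Gamma_I$ at $B$, and the coarse end of each finishes with a block that is not a singleton. The edges at $B\cdot T$ are the edges $e_0\cdot T$ together with the edges $B\cdot e_1$ for $e_1$ at $T$. Lemma~\ref{le:average} gives
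\begin{equation}\label{eq:atX}
w(e_0\cdot T)=h(T)/i,\qquad w(B\cdot e_1)=v(e_1).
\end{equation}
Since $B\cdot T$ is not a linear order, we have $\partial w(B\cdot T)=1$. Therefore
\begin{equation}\label{eq:hv}
h+\partial v=1.
\end{equation}

Now define
\[
D_I=f_I\otimes h+\one_{\cA_I}\otimes v+k_i\,u_I\otimes(w_J-v),\qquad W=w-\sum_I D_I ,
\]
where the sum is over all $I$ whose size is a level. We show that $W$ restricts to a nonnegative function on $\Gamma_n-X$ with $\partial W=1$.

\smallskip
\noindent{\bf Vertex sums.} By (F1), \eqref{eq:hv} and Lemma~\ref{le:average},
\[
\begin{aligned}
\partial D_I&=(\one_{\cA_I}-k_iu_I)\otimes h+\one_{\cA_I}\otimes(1-h)+k_i\,u_I\otimes(h-u_J)\\
&=\one_{\cA_I}\otimes1-k_i\,u_I\otimes u_J .
\end{aligned}
\]
The functions $\one_{\cA_I}\otimes 1$ add up to $\one_X$. A linear order of $[n]$ has exactly one prefix of size $i$, so $\sum_{|I|=i}u_I\otimes u_J=\binom ni u_{[n]}$. By \eqref{eq:binom},
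\[
\partial W=1-u_{[n]}-\one_X+\sum_ik_i\binom ni u_{[n]}=1-\one_X .
\]

\smallskip
\noindent{\bf Edges with an end in $X$.} Let $e$ have the end $B\cdot T$ with $B\in\cA_I$. By (F2) and \eqref{eq:atX}, and because $u_I(B)=0$, we have $D_I(e)=w(e)$. Suppose that $D_K(e)\ne0$ for some $K\ne I$. Then $B\cdot T$ has a prefix $C\models K$, so $|K|\neq|I|$. Moreover, $C$ is an end of an edge on which $f_K$ is nonzero, or $C\in\cA_K$, or $C$ is a linear order. If $|K|<|I|$, then $C$ is a proper prefix of $B$, against (P2). If $|K|>|I|$, then $B$ is a proper prefix of $C$, and the three possibilities contradict (F3), (P2) and (P1) respectively. Hence $W(e)=0$.

\smallskip
\noindent{\bf Edges with no end in $X$.} Let $e$ be such an edge. If $D_I(e)\ne0$, then the coarse end of $e$ has a prefix on $I$, so at most one $I$ of each size contributes. If $e=e_0\cdot T$, then $s(e)\ge s(T)$ and
\[
D_I(e)=i\,f_I(e_0)\,\gamma_n(s(T))\le\lambda_i(e)\,w(e).
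\]
If $e=C\cdot e_1$, then $C\notin\cA_I$. By \eqref{eq:gamma} we have $|w_J(e_1)-v(e_1)|\le1/2$ and $w(e)\ge1/n$. Thus
\[
D_I(e)\le\frac{|k_i|}{2\cdot i!}\le\lambda_i(e)\,w(e).
\]
Now (F4) gives $W(e)\ge0$, and Hall's theorem completes the proof.
\end{proof}

\subsection{Functions from walks}\label{ss:walks}

Our functions $f_i$ all arise in the same way. Let $B=C_0,C_1,\dots,C_r$ be a walk in $\Gamma_i$ that ends at a linear order. Give weight $(-1)^{t-1}$ to the edge used at step $t$. Since $(-1)^r=\sgn(B)$, the resulting function $g$ satisfies
\[
\partial g=\one_{\{B\}}-\sgn(B)\,\one_{\{C_r\}}.
\]

Suppose that all patterns in $\cA_i$ have the same sign. We call a family of random walks, one starting at each $B\in\cA_i$, \emph{admissible} if each walk
\begin{enumerate}
\item[(i)] begins with $\varphi_x$, where $x$ is uniform in $[i]$,
\item[(ii)] never visits $\cA_i$ after it starts, and
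\item[(iii)] ends at a uniformly distributed linear order.
\end{enumerate}
Given such a family, let $f_i$ be the sum over $B$ of the expected values of $g$. Then (iii) gives (F1), while (i) and (ii) give (F2).

The \emph{mass} of an event is the sum of its probabilities over the walks of the family. Only odd steps contribute positively to $f_i$. Because the patterns have the same sign, all odd steps along a given edge cross it in the same direction.

\section{Patterns when $n$ is not a prime power}\label{s:patterns}

We first solve \eqref{eq:binom} with small coefficients and large levels. We then realize each coefficient by patterns with one large block. The case $n=6$ needs separate walks.

\subsection{A binomial identity with small coefficients}

\begin{lemma}\label{le:binom}
If $n\ge12$ is not a prime power, then \eqref{eq:binom} has an integer solution in which $k_i\neq0$ implies
\[
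i\ge n/2,\qquad i\ge7\qquad\text{and}\qquad|k_i|\le i-3 .
\]
\end{lemma}

\begin{proof}
For $n=12$ take $(k_8,k_9,k_{10},k_{11})=(1,-2,-1,1)$, which gives $495-440-66+12=1$. Now let $n\ge14$ and $d=\lfloor n/2\rfloor$. For $1\le j\le d$, let $g_j$ be the greatest common divisor of $\binom n1,\dots,\binom nj$, so that $g_1=n$. It is classical that $g_d=1$ \cite{Ram}. Indeed, if $p^a>1$ is the exact power of a prime $p$ dividing $n$, then $p^a\le d$ and $\binom n{p^a}\equiv n/p^a\not\equiv0\pmod p$.

For $2\le j\le d$ put $p_j=g_{j-1}/g_j$. This number divides $n$ and is coprime to $\binom nj/g_j$. Since $g_{j-1}$ divides $j\binom nj=(n-j+1)\binom n{j-1}$, the number $p_j$ also divides $j$.

We define integers $r_d,\dots,r_1$ with $g_j\mid r_j$, starting from $r_d=1$. Given $r_j$ with $j\ge2$, the integers $m_j$ for which
\[
r_{j-1}=r_j-m_j\binom nj
\]
is divisible by $g_{j-1}$ form a residue class modulo $p_j$. Choose one with $|r_{j-1}|\le\frac12p_j\binom nj$. Finally put $m_1=r_1/n$ and $r_0=0$. Then $\sum_jm_j\binom nj=1$. We take $k_{n-j}=m_j$, and all other coefficients zero. Hence $k_i\neq0$ implies $i\ge n/2\ge7$.

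Let $i=n-j$. For $j<d$ we have $|r_j|\le\frac12(j+1)\binom n{j+1}=\frac i2\binom nj$, and the bound $|r_j|\le\frac i2\binom nj$ is trivial for $j=d$. Since $\gcd(n,j)=\gcd(i,j)$, it follows that
\[
|k_i|\le\frac{|r_j|+|r_{j-1}|}{\binom nj}\le\frac{i+\gcd(i,j)}2 .
\]
If $j<i$, this is at most $3i/4$. If $j=i$, then $r_j=1$, so $|k_i|\le i/2+1/\binom nj$ and therefore $|k_i|\le i/2$. For $i\ge9$ we have $\lfloor3i/4\rfloor\le i-3$. The remaining pairs $(i,j)$ are $(7,7)$, $(8,6)$ and $(8,7)$. For these our bounds give $|k_i|\le3$, $5$ and $4$ respectively.
\end{proof}

\subsection{Patterns with one large block}\label{ss:large}

Fix a level $i$ and an integer $k_i\ne0$, and put $k=|k_i|$. Let
\[
c=c_i=\begin{cases}1&\text{if $k_i$ has sign $(-1)^i$,}\\2&\text{otherwise,}\end{cases}
\qquad m=m_i=i-c+1 .
\]
Let $Z$ be the empty composition if $c=1$, and the single block $\{i\}$ if $c=2$. In this subsection we assume that
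\begin{equation}\label{eq:size}
m\ge5\qquad\text{and}\qquad k\le m-2 .
\end{equation}
We let $\cA_i$ consist of the patterns
\[
B_y=Z\cdot\big(\{y\},[m]\setminus\{y\}\big),\qquad 1\le y\le k .
\]
Each has sign $(-1)^{i-c-1}$, so their signs add up to $k_i$.

To \emph{unravel} a block is to split off a uniformly random element of it, then one of what is left, and so on until only singletons remain. This puts its elements in a uniformly random order. To \emph{move} an element $a$ one place to the right in a linear order is to take the two steps
\[
(\dots,a,b,\dots)\to(\dots,ab,\dots)\to(\dots,b,a,\dots).
\]

The walk from $B_y$ begins with $\varphi_x$ for a uniform $x\in[i]$. It then has two stages.

\smallskip
\noindent{\bf Stage 1.} There are three cases.
\begin{enumerate}
\item[(a)] If $x\in[m]\setminus\{y\}$, unravel the last block.
\item[(b)] If $x=y$, we are at $Z\cdot([m])$. Split off a uniformly random element of $\{k+1,\dots,m\}$, and then unravel the last block.
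\item[(c)] If $c=2$ and $x=i$, we are at $(\{i,y\},[m]\setminus\{y\})$. Unravel the last block, and then apply $\varphi_i$.
\end{enumerate}
In each case we arrive at a linear order $Z\cdot(y')\cdot\pi$ with $y'\in[m]$. Given $y'$, the order $\pi$ on $[m]\setminus\{y'\}$ is uniform.

\smallskip
\noindent{\bf Stage 2.} Move $y'$ to a uniformly random one of the $m$ positions after $Z$. If $c=2$, then move $i$ to a uniformly random one of all $i$ positions.

\begin{lemma}\label{le:walks}
These walks are admissible. In every composition that they visit, the first block that is not a singleton, if there is one, has two elements or is the last block. If $e$ is an edge of $\Gamma_i$ with no end in $\cA_i$, then
\[
i\,f_i(e)\le\frac{i}{(i-c)!}+\begin{cases}1/2&\text{if $\dep(e)=i$,}\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Conditions (i) and (iii) and the statement about blocks are clear from the construction. After its start, a walk meets the shape of the patterns only at the second step of case (b). The element split off there is larger than $k$, so (ii) holds.

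First steps do not use $e$. We bound the mass of the other odd steps along $e$, and we divide these steps into two kinds.

\smallskip
\noindent\emph{Steps of Stage 1 that split the last block.} Their edges have depth $i$. The coarse end of such an edge determines the case, the number of the step and, in cases (a) and (c), the value of $y$. The mass of an edge decreases along the unravelling, so the largest mass at an odd step after the first occurs at step $3$. In the three cases it is
\[
\frac1{i(m-2)(m-3)},\qquad\frac{k}{i(m-k)(m-1)},\qquad\frac1{i(m-1)(m-2)} .
\]
By \eqref{eq:size}, each of these is at most $1/(2i)$.

\smallskip
\noindent\emph{Steps of Stage 2, and the last step of case (c).} The mass that arrives at a given order $Z\cdot(y')\cdot\pi$ at the end of Stage 1 is $\mu/(m-1)!$. Here $\mu=(i-1)/i$ if $y'\le k$, and $\mu=k/(i(m-k))$ if $y'>k$. In both cases $\mu\le1$.

While $y'$ is being moved, an edge together with the direction in which it is crossed determines $y'$ and $\pi$. Hence this directed edge has mass at most $1/(m-1)!$. While $i$ is being moved, a directed edge determines the order of $[m]$, which is by then uniform. Hence its mass is at most $k/m!\le1/(m-1)!$. The last step of case (c) has mass $1/(i\,(m-1)!)$ on each of its edges.

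No directed edge is used in two of these three ways. In the first, the block of size two does not contain $i$ when $c=2$, while in the other two it does. In the second, a block $\{i,a\}$ is only ever split into $(a,i)$, while in the third it is split into $(i,a)$.

\smallskip
All odd steps along $e$ have the same direction, so those of the second kind have total mass at most $1/(m-1)!=1/(i-c)!$. Adding the two bounds proves the lemma.
\end{proof}

\subsection{The case $n\ge10$}

\begin{proposition}\label{prop:large}
If $n\ge10$ is not a prime power, then $\Gamma_n-X$ has a perfect matching for some system of patterns.
\end{proposition}

\begin{proof}
For $n\ge12$ take the coefficients of Lemma~\ref{le:binom}. They satisfy \eqref{eq:size}, because $m_i\ge i-1$. For $n=10$ take
\[
(k_5,k_6,k_7,k_8,k_9)=(-2,2,1,-1,1),
\]
which gives $-504+420+120-45+10=1$. Here $(c_5,\dots,c_9)=(1,1,2,2,2)$ and $(m_5,\dots,m_9)=(5,6,6,7,8)$, so \eqref{eq:size} holds again. In both cases every level is at least $5$ and at least $n/2$.

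Use the patterns and the walks of Section~\ref{ss:large}. The last block of a pattern has at least four elements, and its proper prefixes have size at most two. This gives (P1) and (P2). Conditions (F1) and (F2) follow from admissibility. Suppose that a composition of $[i]$ has a prefix with the shape of a pattern of level $j<i$. Then its first block that is not a singleton has at least four elements and is not the last block. By Lemma~\ref{le:walks}, the walks do not visit it, and (F3) follows.

For (F4), let $e$ have no end in $X$. If $i\ge\dep(e)$, then Lemma~\ref{le:walks} bounds $\lambda_i(e)$, and the term $1/2$ occurs for at most one $i$. If $i<\dep(e)$, then $n\le 2i$ and $|k_i|\le i$ give $\lambda_i(e)\le i/(i-1)!\le i/(i-c_i)!$. Therefore
\[
\sum_i\lambda_i(e)\le\frac12+\sum_i\frac{i}{(i-c_i)!},
\]
where $i$ runs over the levels. The levels $i\ge7$ contribute at most $\sum_{i\ge7}i/(i-2)!<0.08$. Smaller levels occur only for $n=10$, where they contribute $5/4!+6/5!<0.26$. The total is less than $1$, and Proposition~\ref{prop:criterion} applies.
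\end{proof}

\subsection{The case $n=6$}

\begin{proposition}\label{prop:six}
Let $n=6$ and
\[
\cA_3=\{(1,23)\},\qquad\cA_4=\{(1,234)\},\qquad\cA_5=\{(12345)\}.
\]
Then $\Gamma_6-X$ has a perfect matching.
\end{proposition}

\begin{proof}
Conditions (P1) and (P2) hold. We have $(k_3,k_4,k_5)=(-1,1,1)$, and $-20+15+6=1$. We give an admissible walk at each level, writing $B$ for the pattern.

\smallskip
\noindent{\bf Level 3.} For each of the two orderings $a,b$ of $\{2,3\}$, take each of the following walks with probability $1/6$:
\[
\begin{aligned}
&B\to(1,a,b),\\
&B\to(1,a,b)\to(1a,b)\to(a,1,b),\\
&B\to(123)\to(a,1b)\to(a,b,1).
\end{aligned}
\]
Away from $B$, the function $3f_3$ is positive only on the edges used at step $3$. Its value there is $1/2$, and their coarse ends have shape $(2,1)$ or $(1,2)$.

\smallskip
\noindent{\bf Level 4.} For each of the six orderings $a,b,c$ of $\{2,3,4\}$, take each of the following walks with probability $1/24$:
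\[
\begin{aligned}
&B\to(1,a,bc)\to(1,a,b,c),\\
&B\to(1,a,bc)\to(1a,bc)\to(a,1,bc)\to(a,1,b,c),\\
&B\to(1,a,bc)\to(1a,bc)\to(a,1,bc)\to(a,1bc)\to(a,b,1c)\to(a,b,1,c),\\
&B\to(1234)\to(a,1bc)\to(a,b,1c)\to(a,b,c,1).
\end{aligned}
\]
The odd steps after the first are $(1a,bc)\to(a,1,bc)$, of mass $4/24$, and $(a,1bc)\to(a,b,1c)$, of mass $2/24$. So away from $B$ the function $4f_4$ is at most $2/3$, and it is positive only on edges whose coarse end has shape $(2,2)$ or $(1,3)$.

\smallskip
\noindent{\bf Level 5.} Unravel $B$. Away from $B$, the function $5f_5$ is positive only at step $3$. Its value there is $1/12$, and the coarse ends have shape $(1,1,3)$.

\smallskip
In each case the first step is uniform, the walk does not return to $B$, and the endpoint is a uniform linear order. This gives (F1) and (F2). No shape visited at level $4$ or $5$ begins with $(1,2)$, and no shape visited at level $5$ begins with $(1,3)$. This gives (F3).

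For (F4), let $e$ have no end in $X$. Suppose that $\lambda_i(e)>0$ for some $i\ge\dep(e)$. Then the shape of the coarse end of $e$ begins with one of
\[
(2,1),\quad(1,2),\quad(2,2),\quad(1,3),\quad(1,1,3).
\]
None of these shapes begins with another one, and none has a proper prefix of size at least $3$. Hence all other loads vanish, and the sum is at most $2/3$. If there is no such $i$, the sum is at most
\[
\frac{6}{2\cdot3!}+\frac6{2\cdot4!}+\frac6{2\cdot5!}=\frac12+\frac18+\frac1{40}<1 .
\]
Proposition~\ref{prop:criterion} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:proof}

An integer $n\ge2$ that is not a prime power is either $6$ or at least $10$. By Proposition~\ref{prop:six} or Proposition~\ref{prop:large}, there is a system of patterns for which $\Gamma_n-X$ has a perfect matching. Proposition~\ref{prop:protocol} gives $\wsb(n)\le2$, and Lemma~\ref{le:lower} gives $\wsb(n)\ge2$.\qed

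\begin{remark}
The coefficients $k_i$ may be of order $n$, but a level $i\ge n/2$ has $i!$ linear orders over which to spread them. This is why the size of the solution of \eqref{eq:binom}, which governs the bounds of \cite{ACHP} and \cite{K2}, has no effect on the number of rounds.
\end{remark}

\section{An application to renaming}\label{s:renaming}

In \emph{$M$-renaming}, the processes must choose distinct names in $[M]$, again using their identifiers only through comparisons. The \emph{step complexity} of a wait-free protocol is the largest number of reads and writes of shared registers made by one process. We use two results of Borowsky and Gafni \cite{BG}. One round of immediate snapshot can be implemented with step complexity $O(n^2)$. There is also a comparison based protocol with step complexity $O(n^3)$ in which, if $p$ processes take part, they obtain distinct names in $[2p-1]$.

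\begin{corollary}
If $n\ge2$ is not a prime power, then weak symmetry breaking can be solved with step complexity $O(n^2)$, and $(2n-2)$-renaming with step complexity $O(n^3)$.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{thm:main}. For the second we use the reduction of \cite{GRH}. Run weak symmetry breaking, and let the processes with output $0$ and those with output $1$ run two separate copies of the renaming protocol above. A process that obtains the number $t$ takes the name $t$ in the first group, and the name $2n-1-t$ in the second. Each group has at most $n-1$ members, so all names lie in $[2n-2]$. If the groups have $p_0,p_1\ge1$ members, then $(2p_0-1)+(2p_1-1)\le2n-2$, so the two ranges are disjoint.
\end{proof}

For general $n$ the previous bound was $n^{q+O(1)}$ \cite{ACHP}. That bound is not polynomial when, for instance, $n$ is twice an odd prime.

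\section{Future work}\label{s:future}

\subsection{An explicit involution}
Our matching of $\Gamma_n-X$ comes from Hall's theorem. It would be interesting to describe one by a rule of the kind found in \cite{BB}, which scans the elements and makes the first allowed move.

\subsection{Local computation}
Round and step complexity do not charge for the local computation of a process, and the protocol of Proposition~\ref{prop:protocol} consults a matching in a graph with more than $n!$ vertices. We do not know whether there is always a protocol with two rounds whose outputs can be computed in time polynomial in $n$. A rule that finds the partner of a composition in polynomial time would give one.

\end{document}
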